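# Cubic Law and Contact for Poroelastic Fracture Networks in the Limit of Vanishing Aperture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a finite-strain poroelastic body that is cut by a network of planar cracks. The cracks are filled with a Stokes fluid, their walls move with the body, and opposite walls may touch. Strains and apertures have the same order $\varepsilon$. We construct global weak solutions and let $\varepsilon\to0$. Every family of weak solutions converges along a subsequence to a solution of a nonlinear discrete fracture model, in which the Biot equations are coupled to the cubic law and to Signorini's contact conditions. The result holds for large data, on any finite time interval, and in the presence of tips, intersections and complete closure. For isolated fractures, the whole family converges whenever the limit model has a regular solution without contact force.

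**Key Words.** Fractured porous media, discrete fracture model, cubic law, contact, fluid–structure interaction

**MSC Codes.** 35B40, 74F10, 74M15, 76D08, 76S05

## 1 Introduction

Fractures control the flow in many porous materials, and they respond strongly to mechanical load. A rising fluid pressure opens them and increases their conductivity, while compression closes them until their walls touch. This feedback drives the stimulation of geothermal reservoirs and affects the integrity of subsurface storage sites.

Discrete fracture models describe it by two nonlinear laws on a lower-dimensional network. The flux follows the cubic law $j=-h^3\nabla' p/(12\mu)$, where the aperture $h$ is the normal jump of the displacement. The aperture is kept nonnegative by a contact condition. Both laws are coupled to the linear Biot equations in the bulk; see, e.g., [4, 5, 14].

Hörl, Kumar and Rohde [15] gave the first rigorous analysis of the limit of vanishing aperture for coupled flow and deformation. They start from linear equations on a fixed geometry, so their limit models are linear and contain neither of the two laws. These laws can only arise when the displacement is comparable to the aperture. The fracture is then an unknown moving domain, which may collapse.

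This paper treats that regime. The starting point is a geometrically exact fluid–structure interaction problem. A poroelastic skeleton deforms injectively, and a viscous fluid fills its pores and the gaps between its crack faces. We prove that this problem has global weak solutions (Theorem 2.4). We then prove that they converge to the Biot equations with cubic law and Signorini contact (Theorems 3.2 and 4.2). No bound on the aperture from above or below is assumed, and the network may have tips and intersections. To our knowledge, this is the first rigorous derivation of a poromechanical fracture model with aperture-dependent conductivity or with contact. A weak–strong uniqueness principle completes the picture for isolated fractures (Theorem 4.3).

Three difficulties have to be overcome. The energy controls the aperture only in $H^{1/2}$, so the limit walls need not be continuous. Injectivity is a nonconvex constraint, and it has to be linearized in an equation of motion rather than in a minimization problem. Finally, neither flux nor contact force may survive on the edges of the network. Our results also have limitations. Contact is frictionless and inertia is neglected. The skeleton carries a viscosity and a second-gradient energy, both of which disappear in the limit. We obtain no rate of convergence.

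For rigid media, discrete fracture models have been derived rigorously in [16, 19, 20], and Reynolds' equation for a given gap in [2]. The closest result with a moving gap is due to Bukal and Muha [8], who obtain a thin-film equation for a fluid layer of positive thickness beneath a plate. Fluid–poroelastic interaction with a moving interface is analyzed in [3, 17] for fixed parameters and before contact occurs. Finite-strain models without cracks are linearized in [13, 25]. For static cracks, [1] shows that non-interpenetration need not survive linearization.

Formal reductions for fluid-filled poroelastic fractures can be found in [7, 14]. The reduced models have mostly been analyzed with a frozen conductivity [6, 12, 14, 22]. Bonaldi, Droniou and Masson [5] treat the cubic law together with frictionless contact, assuming a positive residual aperture away from the tips.

We borrow several ideas. Variational time stepping for a second-gradient solid with Brinkman drag comes from [3], and the description of self-contact by admissible directions from [10, 23]. Second gradients are used to control the linearization as in [13]. Compactness of the aperture is drawn from the mass balance as in [5].

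Section 2 introduces the full-dimensional problem. Section 3 states the a priori estimates and the convergence, and Section 4 presents the limit model. The proofs occupy Sections 5–7, and Appendix A contains the existence proof.

## 2 Poroelasticity with Full-Dimensional Moving Fractures

After fixing notation and geometry, we state the equations in dimensionless form, explain their scaling, and define weak solutions.

### 2.1 Notation

Let $n\in\{2,3\}$ and $I=(0,T)$ with $T<\infty$. We write $\langle\cdot,\cdot\rangle$ for $L^2$-products on the whole domain and for duality pairings, and we add a subscript for products on surfaces. The norm of $L^r$ on the whole domain is $\|\cdot\|_r$, and $e(u)=\operatorname{sym}\nabla u$. Constants hidden in $\lesssim$ and $O(\cdot)$ do not depend on $\varepsilon$ or $t$.

### 2.2 Geometric Setting

Let $\Omega\subset\mathbb R^n$ be a bounded polytopal Lipschitz domain with a face-to-face partition into finitely many convex polytopes, called cells. The fracture network $\Gamma$ is any union of closed interior faces. The reference configuration of the skeleton is $\Omega_{\rm b}=\Omega\setminus\Gamma$. We assume that each component of $\Omega_{\rm b}$ contains a cell with a face in $\partial\Omega$. Let $\Sigma$ be the union of all closed $(n-2)$-dimensional faces of the partition, and let $d_\Sigma$ be the distance to $\Sigma$. All tips and intersections lie in $\Sigma$.

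For an open face $\gamma\subset\Gamma$ we fix a unit normal $N$ and use coordinates $x=(x',x_n)$ with $\gamma\subset\{x_n=0\}$ and $N=e_n$. The adjacent cells are $\Delta_\pm\subset\{\pm x_n>0\}$. A prime marks tangential components and derivatives. With $[u]_N=(u|_{\Delta_+}-u|_{\Delta_-})\cdot N$ on $\gamma$, we set
$$V=\{u\in H^1(\Omega_{\rm b})^n: u|_{\partial\Omega}=0\},\qquad X=V\cap W^{2,4}(\Omega_{\rm b})^n,\qquad \mathcal K=\{u\in V:[u]_N\ge0\text{ on }\Gamma\}.$$
Korn's inequality holds on $V$. On each cell, $X$ embeds compactly into $C^1$.

### 2.3 Full-Dimensional System

For a scaled displacement $u$, let
$$y=\mathrm{id}+\varepsilon u,\quad F=\nabla y,\quad J=\det F,\quad A=JF^{-\rm t},\quad E=e(u)+\tfrac\varepsilon2\nabla u^{\rm t}\nabla u. \tag{2.1}$$
Thus $\varepsilon E$ is the Green–Lagrange strain. The full-dimensional fracture is the part of $\Omega$ that the skeleton does not occupy,
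$$\Omega_{\rm f}(t)=\Omega\setminus y(t,\Omega_{\rm b}).$$
With the fluid content $\zeta$, we use Biot's free energy and the associated pore pressure and stress,
$$\Psi(E,\zeta)=\sigma_0:E+\tfrac12\mathbb CE:E+\tfrac1{2\omega}(\zeta-\alpha:E)^2,\qquad p=\frac{\zeta-\alpha:E}{\omega},\qquad S=\sigma_0+\mathbb CE-p\alpha. \tag{2.2}$$
The Eulerian velocity $v$ and pressure $P$ are defined on all of $\Omega$. In the fracture they describe the free fluid. In the skeleton they are related to the Darcy flux $w$ and to $p$ by
$$w=A^{\rm t}(v\circ y-\partial_tu),\qquad P\circ y=p. \tag{2.3}$$
The equations are
$$-\operatorname{div}\Big(F(S+\varepsilon^{\nu_V}\partial_tE)+pA-\varepsilon^{\nu_H}\operatorname{div}(|\nabla^2u|^2\nabla^2u)\Big)=f+AK^{-1}w\quad\text{in }\Omega_{\rm b}, \tag{2.4a}$$
$$-2\mu\varepsilon^3\operatorname{div}e(v)+\nabla P=-b\quad\text{in }\Omega, \tag{2.4b}$$
$$\partial_t\zeta+\operatorname{div}w=q\quad\text{in }\Omega_{\rm b},\qquad \operatorname{div}v=0\quad\text{in }\Omega_{\rm f}(t). \tag{2.4c}$$
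The drag is $b=(F^{-\rm t}K^{-1}w)\circ y^{-1}$ in $y(\Omega_{\rm b})$, and $b=0$ in $\Omega_{\rm f}$. Hence (2.4b) is the Stokes equation in the fracture and the Darcy–Brinkman law in the skeleton, with continuous velocity and fluid stress at the walls. This is the usual one-domain coupling [9, 21].

We impose $u=v=0$ on $\partial\Omega$. The walls carry the natural boundary conditions of (2.4a), except where they are in frictionless contact. All constitutive laws are frame-indifferent. The prestress $\sigma_0$ can represent an in-situ stress. It can also represent an aperture at rest $[u_*]_N$, through $\sigma_0=-\mathbb Ce(u_*)$.

### 2.4 Scaling

Let $L$, $C$, $k$ and $\tilde\mu$ be characteristic values of length, stiffness, permeability and fluid viscosity. In (2.4), displacements are measured in units of $\varepsilon L$, stresses in units of $\varepsilon C$, and time in units of $\tilde\mu L^2/(kC)$. Then $\mu\varepsilon^3=k/L^2$ is the Darcy number. So the transmissivity $(\varepsilon L)^3$ of a fracture is comparable to the transmissivity $kL$ of the bulk, which corresponds to the conductive case $\nu_{\mathbf K}=-1$ of [15].

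The unscaled second-gradient energy is $\frac14\varepsilon^{\nu_H-2}|\nabla^2y|^4$. Thus $\nu_H=2$ is a fixed modulus, and for $\nu_H>2$ the modulus tends to zero.

**Assumption 2.1.**

- $(\mathbb A_{\rm coef})$ The coefficients $\mathbb C,K,\alpha,\omega$ are bounded and measurable and have the usual symmetries. Moreover, $\mathbb C$ (on symmetric matrices), $K$ and $\omega$ are uniformly positive definite, and $\mu>0$ is a constant.
- $(\mathbb A_{\rm load})$ We have $\sigma_0=\sigma_0^{\rm t}\in L^2(\Omega)^{n\times n}$, $f\in L^2(\Omega)^n$ and $q\in L^2(I\times\Omega)$.
- $(\mathbb A_\nu)$ The exponents satisfy $0<\nu_H<3$ and $0<\nu_V<2$.

### 2.5 Weak Formulation

By Korn's inequality, there is $c_0\in(0,\frac12]$ such that $\varepsilon\|\nabla u\|_\infty\le c_0$ implies
$$\|E\|_2\gtrsim\|u\|_V,\qquad \|\operatorname{sym}(F^{\rm t}\nabla\psi)\|_2\gtrsim\|\psi\|_V\quad\text{for all }\psi\in V. \tag{2.5}$$
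The admissible displacements are
$$\mathcal A_\varepsilon=\{u\in X:\ \varepsilon\|\nabla u\|_\infty\le c_0,\ y\text{ is injective on }\Omega_{\rm b},\ y(\Omega_{\rm b})\subset\Omega\}.$$
The gradient bound only selects deformations near the identity. By Theorem 3.1 it is never attained for small $\varepsilon$.

A field $\psi\in X$ is an *admissible direction* at $u\in\mathcal A_\varepsilon$ if there is $\rho>0$ such that
$$\tilde u+s\psi\in\mathcal A_\varepsilon\quad\text{whenever }\tilde u\in\mathcal A_\varepsilon,\ \|\tilde u-u\|_{W^{1,\infty}}<\rho,\ 0\le s<\rho .$$

**Assumption 2.2.** The initial data $u_0^\varepsilon\in\mathcal A_\varepsilon$ and $\zeta_0^\varepsilon\in L^2(\Omega)$ satisfy $u_0^\varepsilon\to u_0$ in $V$, $\zeta^\varepsilon_0\to\zeta_0$ in $L^2(\Omega)$, and $\varepsilon^{\nu_H}\|\nabla^2u_0^\varepsilon\|_4^4\to0$.

Every pair $(u_0,\zeta_0)\in\mathcal K\times L^2(\Omega)$ is such a limit; see Lemma 6.3. We define the energy, the dissipation, and the residual of (2.4a) by
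$$\mathcal E_\varepsilon(u,\zeta)=\int_{\Omega_{\rm b}}\Psi(E,\zeta)+\tfrac14\varepsilon^{\nu_H}|\nabla^2u|^4-f\cdot u\,dx,$$
$$\mathcal D_\varepsilon=2\mu\varepsilon^3\|e(v)\|_2^2+\langle K^{-1}w,w\rangle+\varepsilon^{\nu_V}\|\partial_tE\|_2^2,$$
$$\langle\mathcal R,\psi\rangle=\langle F(S+\varepsilon^{\nu_V}\partial_tE)+pA,\nabla\psi\rangle+\varepsilon^{\nu_H}\langle|\nabla^2u|^2\nabla^2u,\nabla^2\psi\rangle-\langle AK^{-1}w+f,\psi\rangle .$$

**Definition 2.3.** A *weak solution* of (2.4) consists of
$$u\in L^\infty(I;X)\cap H^1(I;V),\quad \zeta\in H^1(I;L^2(\Omega)),\quad v\in L^2(I;H_0^1(\Omega)^n),\quad P\in L^2(I\times\Omega)$$
with the following properties. The initial data are attained, and $u(t)\in\mathcal A_\varepsilon$ for all $t$. For almost all $t$, (2.3) holds and
$$\langle\mathcal R,\psi\rangle\ge0\quad\text{for all admissible directions }\psi\text{ at }u(t), \tag{2.6a}$$
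$$2\mu\varepsilon^3\langle e(v),e(\varphi)\rangle-\langle P,\operatorname{div}\varphi\rangle+\langle AK^{-1}w,\varphi\circ y\rangle=0\quad\text{for all }\varphi\in H_0^1(\Omega)^n, \tag{2.6b}$$
$$\langle\operatorname{div}v,\phi\rangle=\langle A:\nabla\partial_tu-\partial_t\zeta+q,\phi\circ y\rangle\quad\text{for all }\phi\in L^2(\Omega). \tag{2.6c}$$
For all $t$, the energy inequality holds:
$$\mathcal E_\varepsilon(u(t),\zeta(t))+\int_0^t\mathcal D_\varepsilon\le\mathcal E_\varepsilon(u_0^\varepsilon,\zeta_0^\varepsilon)+\int_0^t\langle q,p\rangle. \tag{2.6d}$$

By Piola's identity, (2.6c) is equivalent to (2.4c). Away from contact, both $\psi$ and $-\psi$ are admissible, so (2.6a) is an equation there. Where two walls touch, directions that separate them are admissible. On $\Sigma$, few directions may be admissible, so the definition requires little there. This only enlarges the class of solutions to which our convergence theorem applies.

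**Theorem 2.4.** *Under Assumptions 2.1 and 2.2, there is $\varepsilon^*>0$ such that a weak solution exists on all of $I$ for every $\varepsilon\in(0,\varepsilon^*]$.*

*Proof.* See Appendix A. ∎

## 3 A Priori Estimates and Convergence

From now on, Assumptions 2.1 and 2.2 hold, and $(u^\varepsilon,\zeta^\varepsilon,v^\varepsilon,P^\varepsilon)$ is an arbitrary family of weak solutions. We abbreviate
$$\delta=\varepsilon^{\nu_H/4},\qquad \eta=\varepsilon\delta^{-4/3}=\varepsilon^{1-\nu_H/3}.$$
Both are positive powers of $\varepsilon$, and $\varepsilon/\delta\le\eta$ for $\varepsilon\le1$.

**Theorem 3.1.** *There are functions $\pi^\varepsilon$ such that*
$$\sup_{t}\big(\|u^\varepsilon\|_V+\|\zeta^\varepsilon\|_2+\|p^\varepsilon\|_2+\delta\|u^\varepsilon\|_{W^{2,4}}\big)\lesssim1, \tag{3.1a}$$
$$\|w^\varepsilon\|_{L^2(I\times\Omega)}+\varepsilon^{3/2}\|v^\varepsilon\|_{L^2(I;H^1)}+\varepsilon^{\nu_V/2}\|\partial_tu^\varepsilon\|_{L^2(I;V)}\lesssim1, \tag{3.1b}$$
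$$\sup_t\big(\delta^{1/3}\|u^\varepsilon\|_\infty+\delta\|\nabla u^\varepsilon\|_\infty\big)\lesssim1, \tag{3.1c}$$
$$\|\pi^\varepsilon\|_{L^2(I;H^1(\Omega))}+\varepsilon^{-3/2}\|P^\varepsilon-\pi^\varepsilon\|_{L^2(I\times\Omega)}\lesssim1. \tag{3.1d}$$

*Proof.* See Section 5. ∎

**Theorem 3.2.** *Every sequence $\varepsilon\to0$ has a subsequence for which there are $u\in L^\infty(I;V)$, $p\in L^2(I;H^1(\Omega))$ and $j\in L^1(I\times\Gamma)^n$ such that, with $h=[u]_N$, the following holds.*

1. *$u^\varepsilon\to u$ weakly-$*$ in $L^\infty(I;V)$, and strongly in $L^2(I;H^1(\Omega_{\rm b}\setminus U))$ for every closed neighborhood $U$ of $\Sigma$.*
2. *$p^\varepsilon\to p$ and $P^\varepsilon\to p$ strongly, and $w^\varepsilon\rightharpoonup-K\nabla p$ weakly, in $L^2(I\times\Omega)$.*
3. *The rescaled fracture volume and the Stokes flux concentrate on $\Gamma$. For almost all $t$ and all $\phi\in C(\overline\Omega)$, $\Phi\in C(\overline I\times\overline\Omega)^n$,*
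$$\frac1\varepsilon\int_{\Omega^\varepsilon_{\rm f}(t)}\phi\to\langle h(t),\phi\rangle_\Gamma,\qquad \int_I\int_{\Omega^\varepsilon_{\rm f}(t)}v^\varepsilon\cdot\Phi\to\int_I\langle j,\Phi\rangle_\Gamma. \tag{3.2}$$

*Proof.* See Section 6. ∎

## 4 Limit Model

The limit problem is posed on $\Omega_{\rm b}$ and $\Gamma$ only. In strong form, with $h=[u]_N$ and $\sigma=\sigma_0+\mathbb Ce(u)-p\alpha$, it reads
$$-\operatorname{div}\sigma=f,\qquad\partial_t(\omega p+\alpha:e(u))-\operatorname{div}(K\nabla p)=q\quad\text{in }\Omega_{\rm b}, \tag{4.1a}$$
$$\partial_th+\operatorname{div}'j=[K\nabla p]_N,\qquad j=-\frac{h^3}{12\mu}\nabla'p\quad\text{on }\Gamma, \tag{4.1b}$$
$$\sigma|_{\Delta_\pm}N=-(p+\Lambda)N,\qquad h\ge0,\quad\Lambda\ge0,\quad\Lambda h=0\quad\text{on }\Gamma. \tag{4.1c}$$
Here $\Lambda$ is the contact pressure. The pressure $p$ is continuous across $\Gamma$, and the fluxes $j$ balance at tips and intersections. The outer boundary is clamped and sealed. This is the model of [5] with continuous pressure and without residual aperture.

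For the weak form, let $\mathcal E_0(u,\zeta)=\int_{\Omega_{\rm b}}\Psi(e(u),\zeta)-f\cdot u\,dx$ and
$$\langle\mathcal L(u,p),\psi\rangle=\langle\sigma_0+\mathbb Ce(u)-p\alpha,e(\psi)\rangle-\langle p,[\psi]_N\rangle_\Gamma-\langle f,\psi\rangle .$$
Let $\mathcal B$ be the set of bounded functions $\beta\in C^1(\mathbb R)$ with bounded derivative that vanish on $(-\infty,c]$ for some $c>0$.

**Definition 4.1.** A *weak solution* of (4.1) consists of $u\in L^\infty(I;V)$, $p\in L^\infty(I;L^2(\Omega))\cap L^2(I;H^1(\Omega))$ and a tangential field $j\in L^1(I\times\Gamma)^n$ that vanishes on $\{h=0\}$, subject to four conditions. We write $h=[u]_N$ and $\zeta=\omega p+\alpha:e(u)$.

(a) For almost all $t$, we have $u(t)\in\mathcal K$ and
$$\langle\mathcal L(u,p),\bar u-u\rangle\ge0\quad\text{for all }\bar u\in\mathcal K. \tag{4.2a}$$

(b) For all $\phi\in C_c^1([0,T)\times\overline\Omega)$,
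$$\int_I\langle K\nabla p,\nabla\phi\rangle-\langle j,\nabla\phi\rangle_\Gamma-\langle\zeta,\partial_t\phi\rangle-\langle h,\partial_t\phi\rangle_\Gamma-\langle q,\phi\rangle\,dt=\langle\zeta_0,\phi(0)\rangle+\langle[u_0]_N,\phi(0)\rangle_\Gamma. \tag{4.2b}$$

(c) For each face $\gamma\subset\Gamma$, each $\beta\in\mathcal B$, each tangential $\xi\in C_c^\infty(\gamma)^n$, and almost all $t$,
$$12\mu\int_\gamma\beta(h)h^{-3}j\cdot\xi=-\langle\nabla'p,\beta(h)\xi\rangle_{H^{-1/2},H^{1/2}}. \tag{4.2c}$$

(d) For almost all $t$,
$$\mathcal E_0(u(t),\zeta(t))+\int_0^t\Big(\langle K\nabla p,\nabla p\rangle+12\mu\int_{\{h>0\}}\frac{|j|^2}{h^3}\Big)\le\mathcal E_0(u_0,\zeta_0)+\int_0^t\langle q,p\rangle. \tag{4.2d}$$

Condition (4.2c) is the cubic law. It is meaningful because the traces of $p$ and $u$ lie in $H^{1/2}$. On any open subset of $I\times\gamma$ where $h$ has a positive lower bound, it says that $\nabla'p$ is a function and that $j=-h^3\nabla'p/(12\mu)$ almost everywhere. Our main result identifies the limit.

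**Theorem 4.2.** *Under Assumptions 2.1 and 2.2, every limit $(u,p,j)$ in Theorem 3.2 is a weak solution of (4.1).*

*Proof.* See Section 6. ∎

We do not know whether weak solutions of (4.1) are unique in general. The next result gives uniqueness if a regular solution exists. Exponents $s<4$ allow the square-root singularity of the displacement at the tips.

**Theorem 4.3.** *Let $\Gamma$ consist of pairwise disjoint closed faces contained in $\Omega$. Let $(\bar u,\bar p,\bar j)$ be a weak solution of (4.1) with $\bar u(0)=u_0$ such that, for some $s>n$ and every cell $\Delta$,*
$$\bar u\in H^1(I;V)\cap L^\infty(I;W^{1,s}(\Omega_{\rm b})),\qquad\bar p\in H^1(I;H^1(\Omega))\cap L^2(I;W^{2,s}(\Delta)).$$
*Suppose that there is no contact force, i.e., $\mathcal L(\bar u,\bar p)=0$, and that $\partial_t\bar h\ge-c\bar h$ for a constant $c\ge0$. Then this is the only weak solution, and Theorem 3.2 holds for the whole family.*

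*Proof.* See Section 7. ∎

## 5 Proof of Theorem 3.1

We omit the superscript $\varepsilon$. On $\mathcal A_\varepsilon$, (2.5) gives
$$\mathcal E_\varepsilon(u,\zeta)+C\gtrsim\|u\|_V^2+\|\zeta\|_2^2+\|p\|_2^2+\delta^4\|\nabla^2u\|_4^4 .$$
The initial energies are bounded, so (2.6d) and Gronwall's lemma yield (3.1a). Estimate (3.1b) follows from (2.5), from $\partial_tE=\operatorname{sym}(F^{\rm t}\nabla\partial_tu)$, and from $\|\nabla v\|_2^2\le2\|e(v)\|_2^2$.

On each cell, $\|u\|_{W^{1,\infty}}\lesssim\|u\|_{W^{2,4}}\lesssim\delta^{-1}$. If $m$ is the maximum of $|u|$ on the cell, then $|u|\ge m/2$ on a set of measure $\gtrsim(m\delta)^3$. Hence $m^9\delta^3\lesssim\|u\|_6^6\lesssim1$, which proves (3.1c).

By (2.6b), $\nabla P=2\mu\varepsilon^3\operatorname{div}e(v)-b$ in $H^{-1}(\Omega)^n$, where $\|b\|_2\lesssim\|w\|_2$. Nečas' inequality bounds $P$ in $L^2(I\times\Omega)$ up to its spatial mean. The mean is bounded because $P\circ y=p$ and $|y(\Omega_{\rm b})|\gtrsim1$.

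By [11, Theorem 4.6], a bounded Lipschitz domain admits linear operators $T_1$ and $T_0$ with
$$P=T_1\nabla P+T_0P\quad\text{for all }P\in L^2(\Omega),$$
where $T_1:H^{l}(\Omega)^n\to H^{l+1}(\Omega)$ is bounded for $l\in\{-1,0\}$ and $T_0:L^2(\Omega)\to H^1(\Omega)$ is bounded. Put $\pi=-T_1b+T_0P$. Then $\pi$ is bounded in $L^2(I;H^1(\Omega))$, and $\|P-\pi\|_2\lesssim\varepsilon^3\|v\|_{H^1}$. With (3.1b) this gives (3.1d). ∎

## 6 Proof of Theorems 3.2 and 4.2

We first describe the geometry of the moving fracture. We then pass to the limit in Darcy's law, the mass balance, the momentum balance and the Stokes equation, in this order. Throughout, $\varepsilon$ is sufficiently small.

### 6.1 Edges, Walls and Admissible Directions

Let $\mathcal K_0$ be the set of fields in $\mathcal K\cap X$ that vanish near $\Sigma$.

**Lemma 6.1.** *Let $\varphi\in H^1(\Omega_{\rm b})$ or $\varphi\in H^1(\mathbb R^n)$.*

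1. *For small $s>0$, we have $\|\varphi\|_{L^2(\{d_\Sigma\le s\})}\lesssim s|\log s|\,\|\varphi\|_{H^1}$.*
2. *There are $\chi_k\in C^\infty(\mathbb R^n;[0,1])$, independent of $\varphi$, that vanish near $\Sigma$, equal $1$ on $\{d_\Sigma\ge1/k\}$, and satisfy $\|\varphi\nabla\chi_k\|_{L^2}\le Ck^{-1}\|\varphi\|_{H^1}$.*
3. *The set $\mathcal K_0$ is dense in $\mathcal K$.*

*Proof.* Leray's inequality [18] states that $\int_{|x|<1/e}\varphi^2|x|^{-2}\log^{-2}|x|\lesssim\|\varphi\|^2_{H^1(\mathbb R^2)}$. We extend $\varphi$ from each cell to $\mathbb R^n$ and apply this inequality around each vertex if $n=2$, or in the planes orthogonal to each edge if $n=3$. This gives
$$\int_{\{d_\Sigma<1/e\}}\frac{\varphi^2}{d_\Sigma^2\log^2d_\Sigma}\lesssim\|\varphi\|_{H^1}^2,$$
and the first claim follows.

For the second, let $\theta$ be smooth and monotone with $\theta=1$ on $(-\infty,1]$ and $\theta=0$ on $[2,\infty)$. The function $\theta(k^{-1}\log\log(1/d_\Sigma))$, continued by $1$, has gradient at most $C/(k\,d_\Sigma|\log d_\Sigma|)$. A sufficiently fine mollification gives $\chi_k$.

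For the third, note that $\chi_ku\to u$ in $V$. By a partition of unity, we may therefore assume that $u\in\mathcal K$ is supported in a ball $B$ that avoids $\Sigma$ and meets at most one face. If $B$ avoids $\Gamma$, then $u\in H_0^1(B\cap\Omega_{\rm b})^n$, and we approximate by test functions. Otherwise we mollify tangentially, which preserves $[u]_N\ge0$ and makes both traces smooth. The result is the sum of a field that is smooth up to either side of the face and an element of $H^1_0(B\cap\Omega_{\rm b})^n$. ∎

Fix $M$, and call $u\in X$ *moderate* if $\delta^{1/3}\|u\|_\infty+\delta\|\nabla u\|_\infty\le M$. For a face $\gamma\subset\Gamma$, let $u_\pm$ be compactly supported extensions of $u|_{\Delta_\pm}$ to $\mathbb R^n$. We use Stein's operator [24, Chapter VI], which is bounded on every $W^{l,r}$ with $l\in\mathbb N_0$ and $1\le r\le\infty$. Put $\lambda=C_M\varepsilon\delta^{-1/3}$, with $C_M$ so large that $\varepsilon$, $\varepsilon|u|$ and $\varepsilon|u_\pm|$ are at most $\lambda/2$. Then $\lambda/\delta=C_M\eta$.

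Two closed faces are polytopes that are disjoint or meet inside $\Sigma$. Hence there is $C_\Sigma\ge1$ such that $\overline B(z,\lambda)$ meets at most one closed face whenever $d_\Sigma(z)>C_\Sigma\lambda$. We define
$$\gamma^\varepsilon=\{z'\in\gamma:d_\Sigma>(C_\Sigma+1)\lambda\},\qquad Z_\gamma=\gamma^\varepsilon\times[-\lambda,\lambda],\qquad U^\varepsilon=\{d_\Sigma\le(C_\Sigma+2)\lambda\}.$$
The cylinders $Z_\gamma$ are pairwise disjoint subsets of $\Omega$.

**Lemma 6.2.** *Let $u$ be moderate.*

1. *The map $\mathrm{id}+\varepsilon u_\pm$ sends $\{x_n=0\}$ onto a $C^1$-graph $\{z_n=\varepsilon g_\pm(z')\}$, and*
$$|\nabla' g_\pm|\lesssim\delta^{-1},\qquad|g_\pm-u_{\pm,n}(\cdot,0)|\lesssim\eta .$$
2. *A point $z\in Z_\gamma$ has exactly $\mathbb 1_{\{z_n>\varepsilon g_+(z')\}}+\mathbb 1_{\{z_n<\varepsilon g_-(z')\}}$ preimages under $y$ in $\Omega_{\rm b}$. A point outside $U^\varepsilon$ and all cylinders has one preimage if it lies in $\Omega$, and none otherwise.*
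3. *If $u$ also satisfies (3.1a), then on $\mathbb R^{n-1}$*
$$\|\nabla'g_\pm\|_{L^2}\lesssim\delta^{-1/2},\qquad\|g_\pm-u_{\pm,n}(\cdot,0)\|_{H^{1/2}}\lesssim\eta^{1/2}.$$

*Proof.* Since $\varepsilon|\nabla u_\pm|\lesssim\eta$, the maps $y_\pm=\mathrm{id}+\varepsilon u_\pm$ and $x'\mapsto x'+\varepsilon u_\pm'(x',0)$ are diffeomorphisms of $\mathbb R^n$ and $\mathbb R^{n-1}$. We define $g_\pm$ by
$$g_\pm\big(x'+\varepsilon u'_\pm(x',0)\big)=u_{\pm,n}(x',0). \tag{6.1}$$
The argument is shifted by at most $\lambda$, so the first claim follows.

All preimages of $z$ lie in $B=\overline B(z,\lambda)$. If $z\in Z_\gamma$, then $y=y_\pm$ on $B\cap\{\pm x_n>0\}$. Moreover, $y_\pm^{-1}(z)\in B$, and $y_\pm$ maps $\{\pm x_n>0\}$ onto $\{\pm(z_n-\varepsilon g_\pm)>0\}$. This gives the stated count.

If $z$ lies outside $U^\varepsilon$ and all cylinders, then $B$ avoids $\Gamma\cup\Sigma$. After extending $u$ by zero outside $\Omega$, the map $x\mapsto z-\varepsilon u(x)$ is a contraction of $B$. Its fixed point lies in $\Omega$ if and only if $z$ does.

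Finally, the trace inequality gives $\|\nabla u_\pm(\cdot,0)\|_{L^2}^2\lesssim\|u_\pm\|_{H^1}\|u_\pm\|_{H^2}\lesssim\delta^{-1}$. By (6.1), $g_\pm-u_{\pm,n}(\cdot,0)$ is $O(\delta^{-1/2})$ in $H^1$ and $O(\lambda\delta^{-1/2})$ in $L^2$. Interpolation gives the third claim. ∎

For $u=u^\varepsilon(t)$, we put $h^\varepsilon=g_+-g_-$. Since $y$ is injective, Lemma 6.2 shows that
$$h^\varepsilon\ge0\text{ on }\gamma^\varepsilon,\qquad\Omega_{\rm f}^\varepsilon\cap Z_\gamma=\{z\in Z_\gamma:\varepsilon g_-\le z_n\le\varepsilon g_+\},\qquad\Omega^\varepsilon_{\rm f}\subset U^\varepsilon\cup\bigcup_\gamma Z_\gamma. \tag{6.2}$$

Let $Q$ be a closed set that avoids $\Sigma$. An *opening field* for $Q$ is
$$\psi_0=\sum_{\gamma\subset\Gamma}\operatorname{sign}(x_n)\,\theta_\gamma N\in X,$$
where $\theta_\gamma\ge0$ is smooth, has compact support in $\Delta_+\cup\gamma\cup\Delta_-$, and equals $1$ near $Q\cap\gamma$. The next lemma linearizes the injectivity constraint.

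**Lemma 6.3.** *Let $\bar u\in\mathcal K_0$, $\kappa>0$, and $\chi=\chi_k$ for a fixed $k$.*

1. *Let $\psi_0$ be an opening field for $\operatorname{supp}\chi$. For small $\varepsilon$ and all $t$, the direction $\psi=\chi(\bar u-u^\varepsilon(t))+\kappa\psi_0$ is admissible at $u^\varepsilon(t)$.*
2. *Let $\psi_0$ be an opening field for $\operatorname{supp}\bar u$. Then $\bar u+\kappa\psi_0\in\mathcal A_\varepsilon$ for small $\varepsilon$. Consequently, Assumption 2.2 can be met for all $(u_0,\zeta_0)\in\mathcal K\times L^2(\Omega)$.*

*Proof.* Take $\rho=\varepsilon$. Let $\tilde u\in\mathcal A_\varepsilon$ with $\|\tilde u-u^\varepsilon(t)\|_{W^{1,\infty}}<\rho$, and put $u_s=\tilde u+s\psi$ for $0\le s<\rho$. The fields $\psi$ and $u_s$ are moderate for some $M$ independent of $\varepsilon$ and $t$. In particular, $u_s$ satisfies the gradient bound in $\mathcal A_\varepsilon$.

Since $\psi$ vanishes on a fixed neighborhood of $\Sigma$, the preimages of points in $U^\varepsilon$ do not depend on $s$. By Lemma 6.2, it remains to show that the walls $g^s_\pm$ of $u_s$ satisfy
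$$H(s):=g_+^s(z')-g_-^s(z')\ge0\quad\text{for every }z'\in\gamma^\varepsilon .$$
We know that $H(0)\ge0$. Let $x_\pm\in\gamma$ be the points that correspond to $z'$ in (6.1). Differentiating (6.1) gives
$$\partial_sg^s_\pm(z')=\psi_{\pm,n}(x_\pm)-\varepsilon\nabla'g_\pm^s(z')\cdot\psi'_\pm(x_\pm)=\psi_{\pm,n}(z',0)+O(\eta).$$

If neither $x_+$ nor $x_-$ lies in $\operatorname{supp}\chi$, the first equality gives
$$H'(s)=\kappa\theta_\gamma(x_+)+\kappa\theta_\gamma(x_-)\ge0 .$$
Otherwise $\theta_\gamma(z',0)=1$. Since $[u^\varepsilon]_N=H(s)+O(\eta)$ and $[\bar u]_N\ge0$ at $z'$, the second equality gives
$$H'(s)=\chi\big([\bar u]_N-[u^\varepsilon]_N\big)+2\kappa+O(\eta)\ge-\chi H(s).$$
In both cases $H'\ge-|H|$. Hence $H\ge0$, which proves the first claim.

For the second claim, we make the same case distinction with $\operatorname{supp}\bar u$. The gap of $\bar u+\kappa\psi_0$ is either $\kappa\theta_\gamma(x_+)+\kappa\theta_\gamma(x_-)\ge0$ or $[\bar u]_N+2\kappa+O(\eta)>0$. Near $\Sigma$ the deformation is the identity. The last assertion follows from Lemma 6.1 and a diagonal argument. ∎

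### 6.2 Darcy's Law

By Theorem 3.1, we may assume that $u^\varepsilon\rightharpoonup u$ weakly-$*$ in $L^\infty(I;V)$, that $\zeta^\varepsilon\rightharpoonup\zeta$ weakly-$*$ in $L^\infty(I;L^2)$, and that $\pi^\varepsilon\rightharpoonup p$ weakly in $L^2(I;H^1(\Omega))$. By (3.1c), $F$ and $A$ tend uniformly to the identity, and $E-e(u^\varepsilon)\to0$ in $L^\infty(I;L^2)$. By (6.2) and Lemma 6.2, $[u^\varepsilon]_N\ge-C\eta$ on $\gamma^\varepsilon$. Hence $u(t)\in\mathcal K$ for almost all $t$.

The maps $\mathrm{id}+s\varepsilon u^\varepsilon$ with $0\le s\le1$ are uniformly bi-Lipschitz on each cell. After extending $\varphi\in H^1(\Omega)$ to $\mathbb R^n$, we therefore find
$$\|\varphi\circ y-\varphi\|_2\lesssim\lambda\|\varphi\|_{H^1(\Omega)}. \tag{6.3}$$
Since $p^\varepsilon=P^\varepsilon\circ y$, estimates (3.1d) and (6.3) give
$$p^\varepsilon-\pi^\varepsilon\to0\quad\text{in }L^2(I\times\Omega). \tag{6.4}$$
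In particular, $\zeta=\omega p+\alpha:e(u)$ and $p\in L^\infty(I;L^2)$.

For $\varphi\in H_0^1(\Omega)^n$, equation (2.6b) can be written as
$$\langle K^{-1}w^\varepsilon+\nabla\pi^\varepsilon,\varphi\rangle=\langle K^{-1}w^\varepsilon,\varphi-A^{\rm t}\varphi\circ y\rangle+\langle P^\varepsilon-\pi^\varepsilon,\operatorname{div}\varphi\rangle-2\mu\varepsilon^3\langle e(v^\varepsilon),e(\varphi)\rangle .$$
So $K^{-1}w^\varepsilon+\nabla\pi^\varepsilon$ tends to zero in $L^2(I;H^{-1}(\Omega))$, and it is bounded in $L^2(I\times\Omega)$. The space $V$ embeds compactly into $L^2$, and $H^1_0(\Omega)$ is dense in $L^2$. Hence, for each $\kappa>0$, we have $\|g\|_{V'}\le\kappa\|g\|_2+C_\kappa\|g\|_{H^{-1}(\Omega)}$ for all $g\in L^2(\Omega)^n$. It follows that
$$K^{-1}w^\varepsilon+\nabla\pi^\varepsilon\to0\ \text{ in }L^2(I;V'),\qquad w^\varepsilon\rightharpoonup-K\nabla p\ \text{ in }L^2(I\times\Omega). \tag{6.5}$$

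### 6.3 Fracture Flux and Mass Balance

In $Z_\gamma$, we rescale the velocity by $\hat v(z',s)=\varepsilon v^\varepsilon(z',\varepsilon s)$. With $\bar g=(g_++g_-)/2$, we define
$$r^\varepsilon=-(h^\varepsilon)^{-3/2}\int_{g_-}^{g_+}(s-\bar g)\,\partial_s\hat v\,ds$$
on $\gamma^\varepsilon\cap\{h^\varepsilon>0\}$, and $r^\varepsilon=0$ elsewhere. Integration by parts on $\gamma^\varepsilon$ and the Cauchy–Schwarz inequality give
$$\int_{g_-}^{g_+}\hat v\,ds=(h^\varepsilon)^{3/2}r^\varepsilon+\frac{h^\varepsilon}2\big(\hat v(\cdot,g_+)+\hat v(\cdot,g_-)\big), \tag{6.6}$$
$$12\|r^\varepsilon\|^2_{L^2(\Gamma)}\le\sum_\gamma\|\partial_s\hat v\|_{L^2}^2\le2\varepsilon^3\|e(v^\varepsilon)\|_2^2. \tag{6.7}$$
Here the norm of $\partial_s\hat v$ is taken over the rescaled cylinder.

**Lemma 6.4.** *As $\varepsilon\to0$, the following holds.*

1. *The fluid does not slip at the walls: $\|\hat v(\cdot,g_\pm)\|_{L^2(I\times\gamma^\varepsilon)}\to0$.*
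2. *No flux concentrates at the edges: $\int_{U^\varepsilon\cap\Omega}|v^\varepsilon|\to0$ in $L^2(I)$.*
3. *The total flux $\int_{\Omega_{\rm f}^\varepsilon}|v^\varepsilon|$ is bounded in $L^2(I)$.*

*Proof.* The layer $\{z'\in\gamma^\varepsilon,\ g_+<z_n/\varepsilon<g_++1\}$ is the image under $y$ of a subset of $\Delta_+\cap\{x_n<2\varepsilon\}$. There, $v^\varepsilon\circ y=\partial_tu^\varepsilon+A^{-\rm t}w^\varepsilon$. The squared $L^2$-norm of $\partial_tu^\varepsilon$ on this strip is $O(\varepsilon\|\partial_tu^\varepsilon\|_V^2)$. Hence
$$\int_I\int_{\gamma^\varepsilon}\int_{g_+}^{g_++1}|\hat v|^2\lesssim\int_I\varepsilon^2\|\partial_tu^\varepsilon\|_V^2+\varepsilon\|w^\varepsilon\|_2^2\,dt\lesssim\varepsilon^{2-\nu_V}+\varepsilon .$$
On an interval of length one, $|\hat v(z',g_+)|^2\le\|\hat v\|_{L^2}^2+2\|\hat v\|_{L^2}\|\partial_s\hat v\|_{L^2}$. With (6.7), this proves the first claim for $g_+$. The other wall is treated in the same way.

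Since $|U^\varepsilon|\lesssim\lambda^2$, Lemma 6.1 gives $\int_{U^\varepsilon\cap\Omega}|v^\varepsilon|\lesssim\lambda^2|\log\lambda|\,\|v^\varepsilon\|_{H^1}$. The norm of this expression in $L^2(I)$ is $O(\eta^{1/2}|\log\lambda|)$, which tends to zero.

Finally, on $\gamma^\varepsilon$,
$$\int_{g_-}^{g_+}|\hat v|\,ds\le h^\varepsilon|\hat v(\cdot,g_+)|+(h^\varepsilon)^{3/2}\|\partial_s\hat v\|_{L^2(g_-,g_+)} .$$
The aperture $h^\varepsilon=[u^\varepsilon]_N+O(\eta)$ is bounded in $L^\infty(I;L^3(\gamma))$, because $H^{1/2}(\gamma)$ embeds compactly into $L^3(\gamma)$ for $n\le3$. The third claim now follows from (6.2). ∎

For $\phi\in C_c^\infty(\mathbb R^n)$, consider the weighted fluid mass
$$m^\varepsilon(t)=\langle\zeta^\varepsilon,\phi\circ y\rangle+\frac1\varepsilon\int_{\Omega^\varepsilon_{\rm f}}\phi,\qquad\text{where}\quad\int_{\Omega^\varepsilon_{\rm f}}\phi=\int_{\Omega_{\rm b}}(\phi-J\,\phi\circ y).$$
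Taylor expansion and the divergence theorem give, uniformly in $t$,
$$\frac1\varepsilon\int_{\Omega^\varepsilon_{\rm f}}\phi=-\int_{\Omega_{\rm b}}\operatorname{div}(\phi u^\varepsilon)+O(\varepsilon)=\langle[u^\varepsilon]_N,\phi\rangle_\Gamma+O(\varepsilon). \tag{6.8}$$
We insert $\phi$ into (2.6c) and integrate by parts on the left. Using $Jv^\varepsilon\circ y=J\partial_tu^\varepsilon+Fw^\varepsilon$ and $\partial_tJ=\varepsilon A:\nabla\partial_tu^\varepsilon$, we obtain the exact balance
$$\frac{dm^\varepsilon}{dt}=\int_{\Omega_{\rm f}^\varepsilon}v^\varepsilon\cdot\nabla\phi+\big\langle Fw^\varepsilon+\varepsilon\zeta^\varepsilon\partial_tu^\varepsilon,(\nabla\phi)\circ y\big\rangle+\langle q,\phi\circ y\rangle. \tag{6.9}$$
The term $\varepsilon\zeta^\varepsilon\partial_tu^\varepsilon$ is $O(\varepsilon^{1-\nu_V/2})$ in $L^2(I;L^1)$. By Lemma 6.4, $m^\varepsilon$ is bounded in $H^1(I)$.

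The pairs $(\phi|_\Omega,\phi|_\Gamma)$ are dense in $L^2(\Omega)\times L^2(\Gamma)$. By (6.8), the Arzelà–Ascoli theorem and a diagonal argument, a subsequence of $(\zeta^\varepsilon(t),[u^\varepsilon(t)]_N)$ therefore converges weakly in this space for every $t$. Compact embeddings and dominated convergence give
$$\zeta^\varepsilon\to\zeta\ \text{ in }L^2(I;H^1(\Omega)'),\qquad[u^\varepsilon]_N\to h\ \text{ and }\ h^\varepsilon\to h\ \text{ in }L^3(I\times\Gamma). \tag{6.10}$$
The first limit in (3.2) follows from (6.8), since the measures involved are nonnegative and have bounded mass.

By (6.7), we may assume that $r^\varepsilon\rightharpoonup r$ in $L^2(I\times\Gamma)^n$. Set
$$j=h^{3/2}r .$$
By (6.10) and Lemma 6.4, the expression (6.6), extended by zero, converges to $j$ weakly in $L^1(I\times\Gamma)$. We use Lemma 6.4 again to discard $U^\varepsilon$ and to replace $\Phi(t,z',\varepsilon s)$ by $\Phi(t,z',0)$. This gives the second limit in (3.2).

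We can now pass to the limit in (6.9), multiplied by a test function in time. This yields (4.2b) for products, and by density for all test functions.

To see that $j$ is tangential, insert $\rho\,\vartheta(x_n/\rho)\phi_0(t,x')$ into (4.2b). Here $\phi_0\in C_c^\infty(I\times\gamma)$, and $\vartheta\in C_c^\infty(\mathbb R)$ satisfies $\vartheta(0)=0$ and $\vartheta'(0)=1$. As $\rho\to0$, only the term $\int_I\langle j\cdot N,\phi_0\rangle_\gamma$ remains, so it vanishes.

### 6.4 Contact and Strong Convergence

Let $\mathcal L^\varepsilon=\mathcal L(u^\varepsilon,\pi^\varepsilon)$, which converges weakly in $L^2(I;V')$ to $\mathcal L=\mathcal L(u,p)$. For $\psi\in X$, we have
$$\langle\pi^\varepsilon,\operatorname{div}\psi\rangle+\langle\nabla\pi^\varepsilon,\psi\rangle=-\langle\pi^\varepsilon,[\psi]_N\rangle_\Gamma .$$
Together with (3.1), (6.4) and (6.5), this shows that
$$\langle\mathcal R,\psi\rangle=\langle\mathcal L^\varepsilon,\psi\rangle+\delta^4\langle|\nabla^2u^\varepsilon|^2\nabla^2u^\varepsilon,\nabla^2\psi\rangle+\langle\ell^\varepsilon,\psi\rangle,\qquad\ell^\varepsilon\to0\text{ in }L^2(I;V').$$

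Let $\bar u$ be a step function in time with values in $\mathcal K_0$. By Lemma 6.3, we may take $\psi=\chi_k(\bar u-u^\varepsilon)+\kappa\psi_0$ in (2.6a). This field is bounded in $L^\infty(I;V)$. Moreover, $\nabla^2\psi+\chi_k\nabla^2u^\varepsilon$ is bounded in $L^4$ by $C(1+\|u^\varepsilon\|_{W^{1,4}})\lesssim\delta^{-1/2}$. The second-gradient term is therefore at most $C\delta^4\delta^{-3}\delta^{-1/2}=C\delta^{1/2}$. Letting first $\varepsilon\to0$ and then $\kappa\to0$, we obtain
$$\liminf_{\varepsilon\to0}\int_I\langle\mathcal L^\varepsilon,\chi_k(\bar u-u^\varepsilon)\rangle\ge0. \tag{6.11}$$
By density, (6.11) holds for all $\bar u\in L^2(I;V)$ with values in $\mathcal K$.

Put $d=u^\varepsilon-u$ and $\varrho=\pi^\varepsilon-p$. Then
$$\langle\mathcal L^\varepsilon-\mathcal L,\chi_kd\rangle=\big\langle\mathbb Ce(d)-\varrho\alpha,\ \chi_ke(d)+\operatorname{sym}(d\otimes\nabla\chi_k)\big\rangle-\langle\varrho,\chi_k[d]_N\rangle_\Gamma .$$
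By Lemma 6.1, the term with $\nabla\chi_k$ contributes at most $C/k$ to the time integral, with $C$ independent of $k$ and $\varepsilon$. The term on $\Gamma$ tends to zero by (6.10). By (6.4),
$$\alpha:e(d)=\zeta^\varepsilon-\zeta-\omega\varrho+o(1)\quad\text{in }L^2(I\times\Omega).$$
Since $\varrho$ is bounded in $L^2(I;H^1(\Omega))$, (6.10) gives $\int_I\langle\chi_k\varrho,\zeta^\varepsilon-\zeta\rangle\to0$. Finally, $\int_I\langle\mathcal L,\chi_kd\rangle\to0$ by weak convergence. Hence
$$\int_I\langle\mathcal L^\varepsilon,\chi_kd\rangle\ge Q_k^\varepsilon-\frac Ck-o(1),\qquad Q^\varepsilon_k=\int_I\int_{\Omega_{\rm b}}\chi_k\big(\mathbb Ce(d):e(d)+\omega\varrho^2\big).$$
Adding (6.11) yields
$$\int_I\langle\mathcal L,\chi_k(\bar u-u)\rangle\ge\limsup_{\varepsilon\to0}Q_k^\varepsilon-\frac Ck. \tag{6.12}$$

We have $Q_k^\varepsilon\ge0$, and $\chi_k(\bar u-u)\to\bar u-u$ in $L^2(I;V)$. So $k\to\infty$ in (6.12) gives (4.2a) in time-integrated form. Since $\mathcal K$ is separable, (4.2a) follows for almost all $t$.

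The choice $\bar u=u$ in (6.12) gives $\limsup_\varepsilon Q_k^\varepsilon\le C/k$. Korn's inequality and Lemma 6.1 then imply
$$\limsup_{\varepsilon\to0}\|\chi_kd\|^2_{L^2(I;V)}\le C/k .$$
Outside a given neighborhood of $\Sigma$, we have $\chi_k=1$ for all large $k$. This proves the strong convergence of $u^\varepsilon$. In the same way, $\varrho\to0$ in $L^2$ away from $\Sigma$. Since $\varrho$ is bounded in $L^2(I;L^4)$, it tends to zero in $L^2(I\times\Omega)$. With (3.1d) and (6.4), the proof of Theorem 3.2 is complete.

### 6.5 The Cubic Law

Fix $\gamma$, $\beta$ and $\xi$ as in (4.2c). We test the Stokes equation with the Poiseuille profile of the actual gap,
$$\varphi(z)=\varepsilon^{-1}\Phi(z',z_n/\varepsilon),\qquad\Phi(z',s)=\xi\,\frac{\beta(h^\varepsilon)}{(h^\varepsilon)^3}\,(s-g_-)^+(g_+-s)^+ .$$
For small $\varepsilon$, the field $\varphi$ is Lipschitz, has compact support in $\Omega$, and vanishes on $y(\Omega_{\rm b})$ by (6.2). So the drag term in (2.6b) is zero. Since $\operatorname{div}v^\varepsilon=0$ in $\Omega_{\rm f}^\varepsilon$, we also have $2\langle e(v^\varepsilon),e(\varphi)\rangle=\langle\nabla v^\varepsilon,\nabla\varphi\rangle$. Thus
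$$\mu\varepsilon^3\langle\nabla v^\varepsilon,\nabla\varphi\rangle=\langle P^\varepsilon,\operatorname{div}\varphi\rangle. \tag{6.13}$$

Let $G=1+|\nabla'g_+|+|\nabla'g_-|$, so that $\|G\|_{L^2(\gamma)}\lesssim\delta^{-1/2}$ by Lemma 6.2. On the support of $\Phi$, we have $h^\varepsilon\gtrsim1$ and $|\nabla'\Phi|\lesssim G/h^\varepsilon$. Consequently,
$$\int\Phi\,ds=\tfrac16\beta(h^\varepsilon)\xi,\qquad\int|\nabla'\Phi|\,ds\lesssim G,\qquad\|\nabla'\varphi\|_2\lesssim(\varepsilon\delta)^{-1/2}.$$
Since $\varphi$ is tangential, $\operatorname{div}\varphi$ involves only $\nabla'\varphi$. By (3.1b) and (3.1d), the terms $\varepsilon^3\langle\nabla'v^\varepsilon,\nabla'\varphi\rangle$ and $\langle P^\varepsilon-\pi^\varepsilon,\operatorname{div}\varphi\rangle$ are $O(\varepsilon\delta^{-1/2})$ in $L^2(I)$.

In $Z_\gamma$, we have
$$|\pi^\varepsilon(z)-\pi^\varepsilon(z',0)|\le\lambda^{1/2}\|\partial_n\pi^\varepsilon(z',\cdot)\|_{L^2(-\lambda,\lambda)} .$$
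So replacing $\pi^\varepsilon$ by its trace in $\langle\pi^\varepsilon,\operatorname{div}\varphi\rangle$ costs $O((\lambda/\delta)^{1/2})=O(\eta^{1/2})$ in $L^2(I)$.

In the gap, $\partial_s\Phi=-2\xi\beta(h^\varepsilon)(h^\varepsilon)^{-3}(s-\bar g)$. The definition of $r^\varepsilon$ therefore turns (6.13) into
$$2\mu\int_\gamma\beta(h^\varepsilon)(h^\varepsilon)^{-3/2}r^\varepsilon\cdot\xi=-\tfrac16\langle\nabla'\pi^\varepsilon,\beta(h^\varepsilon)\xi\rangle_{H^{-1/2},H^{1/2}}+o(1)\quad\text{in }L^2(I). \tag{6.14}$$

By Section 6.4 and Lemma 6.2, $h^\varepsilon\to h$ strongly in $L^2(I;H^{1/2})$ on a neighborhood of $\operatorname{supp}\xi$. Composition with a Lipschitz function is continuous on this space, by dominated convergence in the Gagliardo seminorm. Hence $\beta(h^\varepsilon)\xi\to\beta(h)\xi$ strongly in $L^2(I;H^{1/2})$, while $\nabla'\pi^\varepsilon\rightharpoonup\nabla'p$ weakly in $L^2(I;H^{-1/2})$. On the left of (6.14), $\beta(h^\varepsilon)(h^\varepsilon)^{-3/2}$ converges strongly and $r^\varepsilon$ weakly in $L^2(I\times\gamma)$. We multiply (6.14) by a bounded function of time and pass to the limit. Since $j=h^{3/2}r$, this gives (4.2c).

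### 6.6 The Energy Inequality

By Assumption 2.2 and (3.1c), $\mathcal E_\varepsilon(u_0^\varepsilon,\zeta_0^\varepsilon)\to\mathcal E_0(u_0,\zeta_0)$. By (6.7),
$$\mathcal D_\varepsilon\ge\langle K^{-1}w^\varepsilon,w^\varepsilon\rangle+12\mu\|r^\varepsilon\|_{L^2(\Gamma)}^2 .$$
We drop the second-gradient energy in (2.6d) and integrate against a nonnegative function of time. Weak lower semicontinuity then gives (4.2d), because $|r|^2=|j|^2/h^3$ on $\{h>0\}$. This proves Theorem 4.2. ∎

## 7 Proof of Theorem 4.3

We use the relative energy method. Let $(u,p,j)$ be any weak solution. To simplify notation, we write the proof for a single face $\gamma$; otherwise one sums over the faces. Put
$$\bar G=\nabla'\bar p,\qquad G=-12\mu h^{-3}j\ \text{ on }\{h>0\},\qquad G=0\ \text{ elsewhere}.$$
By (4.2c), $12\mu\bar j=-\bar h^3\bar G$. By (4.2d), $j\in L^2(I;L^1(\gamma))$.

*Step 1: Extensions.* Let $\Theta\in C_c^\infty(\Omega)$ equal $1$ near $\overline\gamma$ and vanish near the other faces of $\Gamma$. For $x_n>0$, set
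$$H(x)=(\Theta u_n)(x',x_n)-(\Theta u_n)(x',-x_n),$$
and define $\bar H$ from $\bar u$ in the same way. The traces of $H$ and $\bar H$ are $h$ and $\bar h$, extended by zero. Let $\Xi\in L^2(I;W^{1,s}(\mathbb R^n_+))$ be a tangential extension of $\nabla'\bar p|_{\Delta_+}$. Since $s>n$, multiplication by a $W^{1,s}$-function is bounded on $H^1$. In particular, $\bar j\in L^2(I;H^{1/2}(\mathbb R^{n-1}))$.

Choose a bounded $B\in C^2(\mathbb R)$ with bounded first and second derivatives such that $0\le B(a)\le(a^+)^3$, with equality on the right for $a\le\|\bar h\|_{L^\infty}+1$. We claim that
$$\langle\nabla'p,B(h)\bar G\rangle_{H^{-1/2},H^{1/2}}=\int_\gamma B(h)\,G\cdot\bar G. \tag{7.1}$$
To see this, use (4.2c) with $\beta_l=B(\cdot-1/l)$ and $\xi=\chi_k\tilde\Xi|_\gamma$, where $\tilde\Xi$ is smooth. Then $\beta_l(h)\xi$ is the trace of $\chi_k\beta_l(H)\tilde\Xi$. Let successively $\tilde\Xi\to\Xi$ in $W^{1,s}$, $k\to\infty$ and $l\to\infty$. This field converges to $B(H)\Xi$ in $H^1(\mathbb R^n_+)$ by Lemma 6.1. The integrals converge by dominated convergence, since $\beta_l(h)|G|\le12\mu|j|$.

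*Step 2: Relative energy.* Write $\langle m,\phi\rangle=\langle\zeta,\phi\rangle+\langle h,\phi\rangle_\gamma$, and define $\bar m$ likewise. The energy $\mathcal E_0$ is quadratic, with
$$D\mathcal E_0(u,\zeta)(\psi,z)=\langle\mathcal L(u,p),\psi\rangle+\langle p,z\rangle+\langle p,[\psi]_N\rangle_\gamma .$$
Since $\mathcal L(\bar u,\bar p)=0$, we obtain
$$Q:=\tfrac12\langle\mathbb Ce(u-\bar u),e(u-\bar u)\rangle+\tfrac12\langle\omega(p-\bar p),p-\bar p\rangle=\mathcal E_0(u,\zeta)-\mathcal E_0(\bar u,\bar\zeta)-\langle m-\bar m,\bar p\rangle,$$
and $\frac d{dt}\mathcal E_0(\bar u,\bar\zeta)=\langle\partial_t\bar m,\bar p\rangle$. The symmetry of the Hessian gives
$$\langle m-\bar m,\partial_t\bar p\rangle=\langle\mathcal L(u,p),\partial_t\bar u\rangle+\langle\partial_t\bar m,p-\bar p\rangle .$$

The function $\bar p$ is Lipschitz and cellwise $C^1$ in space, so after mollification it may be used in (4.2b) for $(u,p,j)$. By Step 1, $p-\bar p$ may be used in the mass balance of the regular solution. Combining these two identities with (4.2d), we find for almost all $t$
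$$Q(t)+\int_0^t\langle K\nabla(p-\bar p),\nabla(p-\bar p)\rangle\le\int_0^t\Big(\frac{\mathcal J}{12\mu}-\langle\mathcal L(u,p),\partial_t\bar u\rangle\Big), \tag{7.2}$$
where
$$\mathcal J=-\int_\gamma h^3G\cdot(G-\bar G)+\langle\nabla'(p-\bar p),\bar h^3\bar G\rangle .$$

*Step 3: Estimates.* By (7.1),
$$\mathcal J=-\int_\gamma h^3|G-\bar G|^2-\int_\gamma(h^3-B(h))\,\bar G\cdot(G-\bar G)+\big\langle\nabla'(p-\bar p),(B(\bar h)-B(h))\bar G\big\rangle .$$
Where $B(h)\ne h^3$, we have $h\lesssim h-\bar h$. By Young's inequality and the bound on $\|u-\bar u\|_V$, the sum of the first two terms is at most
$$C\|\bar G\|_{L^\infty}^2\|h-\bar h\|_{L^3}^3\lesssim\|\Xi\|_{W^{1,s}}^2Q .$$
Since $\bar H$ is bounded in $W^{1,s}$, we have $\|B(H)-B(\bar H)\|_{H^1}\lesssim\|H-\bar H\|_{H^1}\lesssim Q^{1/2}$. So the third term is at most $C\|p-\bar p\|_{H^1}\|\Xi\|_{W^{1,s}}Q^{1/2}$.

Since $\mathcal K$ is a cone, $\mathcal L(u,p)$ is nonnegative on $\mathcal K$ and vanishes at $u$. By assumption, $\partial_t\bar u+c\bar u\in\mathcal K$. Hence
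$$-\langle\mathcal L(u,p),\partial_t\bar u\rangle\le c\,\langle\mathcal L(u,p)-\mathcal L(\bar u,\bar p),\bar u-u\rangle\lesssim Q+\|p-\bar p\|_{H^1}Q^{1/2}.$$

Absorbing the pressure gradient in (7.2), we arrive at
$$Q(t)\lesssim\int_0^t\big(1+\|\Xi\|^2_{W^{1,s}}\big)Q .$$
Gronwall's lemma gives $u=\bar u$ and $p=\bar p$, and (4.2c) gives $j=\bar j$. By Theorem 4.2, all subsequences in Theorem 3.2 have the same limit. ∎

## Appendix A. Existence for the Full-Dimensional Problem

We prove Theorem 2.4 by incremental minimization. Each step is restricted to displacements that can be reached along a straight admissible path. This restriction yields the full dissipation in (2.6d), although $\mathcal A_\varepsilon$ is not convex.

*Step 1: The scheme.* The set $\mathcal A_\varepsilon$ is weakly sequentially closed in $X$. Indeed, weak convergence implies cellwise $C^1$-convergence, and each admissible $y$ satisfies $y(B(x,\rho))\supset B(y(x),\rho/2)$ whenever $B(x,\rho)\subset\Omega_{\rm b}$. So injectivity and the inclusion in $\Omega$ pass to the limit.

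Let $\tau$ be a time step that divides $T$, and let $q^k$ be the mean of $q$ over the $k$-th interval. Start from the initial data. Given $(u^{k-1},\zeta^{k-1})$, define
$$\mathcal C^k=\{u\in X:(1-\theta)u^{k-1}+\theta u\in\mathcal A_\varepsilon\text{ for all }\theta\in[0,1]\}.$$
In (2.6c), in the definition of $w$, and in $\mathcal D_\varepsilon$, we evaluate $y$, $F$ and $A$ at $u^{k-1}$. We replace $q$ by $q^k$, the derivatives $\partial_tu$ and $\partial_t\zeta$ by difference quotients $\dot u$ and $\dot\zeta$, and $\partial_tE$ by $\operatorname{sym}(F^{\rm t}\nabla\dot u)$. This gives an affine constraint and a quadratic form $\mathcal D^k(\dot u,v)$.

Let $Y^k=(u^k,\zeta^k,v^k)$ minimize
$$\mathcal E_\varepsilon(u,\zeta)+\tfrac\tau2\mathcal D^k(\dot u,v)$$
over $\mathcal C^k\times L^2(\Omega)\times H_0^1(\Omega)^n$, subject to this constraint. The triple $Y^*=(u^{k-1},\zeta^{k-1}+\tau q^k,0)$ is feasible, and the direct method yields a minimizer. Comparison with $Y^*$ gives
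$$\mathcal E_\varepsilon(Y^k)+\tfrac\tau2\mathcal D^k\le\mathcal E_\varepsilon(Y^*)=\mathcal E_\varepsilon(Y^{k-1})+\tau\langle p^{k-1},q^k\rangle+\tfrac{\tau^2}2\langle q^k/\omega,q^k\rangle. \tag{A.1}$$
As in Section 5, the discrete Gronwall lemma yields (3.1a)–(3.1c), uniformly in $\tau$ and $\varepsilon$. We choose $\varepsilon^*$ so small that $\varepsilon\|\nabla u^k\|_\infty\le c_0/2$ for all $k$ and all $\varepsilon\le\varepsilon^*$. From now on, $\varepsilon$ is fixed.

*Step 2: Optimality conditions.* For fixed $u^k$, the constraint operator acting on $(\zeta,v)$ is onto $L^2(\Omega)$. Indeed, divergences give all functions with zero mean, and a constant $\dot\zeta$ gives a function with nonzero mean. So there is a multiplier $P^k\in L^2(\Omega)$, and the optimality conditions are $P^k\circ y^{k-1}=p^k$ and the discrete form of (2.6b). As in Section 5, the interpolant of $P^k$ is bounded in $L^2(I\times\Omega)$. By the constraint, so is that of $\dot\zeta^k$.

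Suppose that $u^k+s\psi\in\mathcal C^k$ for small $s>0$. The variation $(u^k+s\psi,\ \zeta^k+sA^{k-1}:\nabla\psi,\ v^k)$ preserves the constraint. Differentiating at $s=0$ gives
$$\langle\mathcal R^k,\psi\rangle\ge0. \tag{A.2}$$
Here $\mathcal R^k$ is the residual $\mathcal R$ at step $k$, with $F^{k-1}$ in the viscous term and $A^{k-1}$ in place of $A$.

If $\psi$ is supported in a ball $B\Subset\Omega_{\rm b}$, then (A.2) is an equality. To see this, let $\tilde y$ belong to a point of the segment $[u^{k-1},u^k]$. For small $|s|$, the map $\tilde y+s\varepsilon\psi$ satisfies the gradient bound, is injective on $\overline B$, and agrees with $\tilde y$ on $\partial B$. By degree theory, both maps have the same image of $B$. So $u^k+s\psi\in\mathcal C^k$ for both signs of $s$.

*Step 3: The limit $\tau\to0$.* The affine interpolants of $u^k$ are bounded in $L^\infty(I;X)\cap H^1(I;V)$. Along a subsequence, all interpolants of $u^k$ therefore converge in $L^\infty(I;W^{1,\infty})$ to some $u\in C(\overline I;W^{1,\infty})$, and $u(t)\in\mathcal A_\varepsilon$ for all $t$. Moreover,
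$$\max_k\|u^k-u^{k-1}\|_{W^{1,\infty}}\to0 .$$
The interpolants of $\zeta^k$, $v^k$ and $P^k$ converge weakly in the spaces of Definition 2.3.

The operators of composition with the discrete deformations are uniformly bounded on $L^2$. They converge strongly, as one checks on continuous functions. Their adjoints converge weakly and with converging norms, since the Jacobians converge uniformly, and hence also strongly. So compositions with $y$ commute with weak limits, and we obtain (2.3), (2.6b) and (2.6c).

Let $u_\tau$ be the piecewise constant interpolant of $u^k$, and let $0\le\chi\in C_c^\infty(B)$. We test the equality in (A.2) with $\chi(u_\tau-u)$. All terms except the leading one tend to zero, so
$$\int_I\int_B\chi\,|\nabla^2u_\tau|^2\nabla^2u_\tau:\nabla^2(u_\tau-u)\to0 .$$
By uniform monotonicity, $\nabla^2u_\tau\to\nabla^2u$ in $L^4(I;L^4_{\rm loc}(\Omega_{\rm b}))$. Hence the discrete residuals converge to $\mathcal R$ weakly in $L^{4/3}(I;X')$.

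Let $t$ be a Lebesgue point of $\mathcal R$, and let $\psi$ be admissible at $u(t)$ with radius $\rho$. For small $\tau$ and all steps in a fixed neighborhood of $t$, the segment $[u^{k-1},u^k]$ lies within distance $\rho$ of $u(t)$. Therefore
$$(1-\theta)u^{k-1}+\theta(u^k+s\psi)=\big((1-\theta)u^{k-1}+\theta u^k\big)+\theta s\psi\in\mathcal A_\varepsilon$$
for $0\le s<\rho$ and $\theta\in[0,1]$. So (A.2) holds at these steps. Letting $\tau\to0$ and then shrinking the neighborhood gives (2.6a).

*Step 4: Energy inequality.* By the definition of $\mathcal C^k$, the whole segment from $Y^*$ to $Y^k$ is feasible, and $\mathcal D^k$ grows quadratically along it. Minimality at $Y^k$ gives
$$D\mathcal E_\varepsilon(Y^k)(Y^k-Y^*)+\tau\mathcal D^k\le0 .$$
The density $\Psi$ is convex in $(E,\zeta)$, and the second-gradient energy is convex. With $d=u^k-u^{k-1}$, we obtain
$$\mathcal E_\varepsilon(Y^*)\ge\mathcal E_\varepsilon(Y^k)+D\mathcal E_\varepsilon(Y^k)(Y^*-Y^k)+\tfrac\varepsilon2\langle S^k,\nabla d^{\rm t}\nabla d\rangle .$$
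Hence
$$\mathcal E_\varepsilon(Y^k)+\tau\mathcal D^k\le\mathcal E_\varepsilon(Y^*)+C\tau\|\nabla d\|_\infty\|\dot u^k\|_V .$$
By Step 3, the sum of the last terms over $k$ tends to zero. We insert the value of $\mathcal E_\varepsilon(Y^*)$ from (A.1) and sum up to time $t$. The discrete states at time $t$ converge weakly in $X\times L^2(\Omega)$, so lower semicontinuity gives (2.6d). ∎

## References

[1] S. Almi, E. Davoli, M. Friedrich. Non-interpenetration conditions in the passage from nonlinear to linearized Griffith fracture. arXiv:2204.10622.

[2] G. Bayada, M. Chambat. The transition between the Stokes equations and the Reynolds equation: a mathematical proof. *Appl. Math. Optim.* 14 (1986).

[3] B. Benešová, M. Kampschulte, S. Schwarzacher. Variational methods for fluid-structure interaction and porous media. arXiv:2101.09578.

[4] R. L. Berge, I. Berre, E. Keilegavlen, J. M. Nordbotten, B. Wohlmuth. Finite volume discretization for poroelastic media with fractures modeled by contact mechanics. arXiv:1904.11916.

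[5] F. Bonaldi, J. Droniou, R. Masson. Numerical analysis of a mixed-dimensional poromechanical model with frictionless contact at matrix–fracture interfaces. arXiv:2201.09646.

[6] W. M. Boon, J. M. Nordbotten. Mixed-dimensional poromechanical models of fractured porous media. arXiv:2112.05038.

[7] M. Bukač, I. Yotov, P. Zunino. Dimensional model reduction for flow through fractures in poroelastic media. *ESAIM Math. Model. Numer. Anal.* 51 (2017).

[8] M. Bukal, B. Muha. Justification of a nonlinear sixth-order thin-film equation as the reduced model for a fluid–structure interaction problem. arXiv:2201.07608.

[9] F. J. Carrillo, I. C. Bourg. A Darcy–Brinkman–Biot approach to modeling the hydrology and mechanics of porous media containing macropores and deformable microporous regions. *Water Resour. Res.* 55 (2019).

[10] A. Češík, G. Gravina, M. Kampschulte. Inertial (self-)collisions of viscoelastic solids with Lipschitz boundaries. *Adv. Calc. Var.* (2025).

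[11] M. Costabel, A. McIntosh. On Bogovskiĭ and regularized Poincaré integral operators for de Rham complexes on Lipschitz domains. *Math. Z.* 265 (2010).

[12] M. V. de Hoop, K. Kumar. Coupling of flow, contact mechanics and friction, generating waves in a fractured porous medium. arXiv:2308.04338.

[13] M. Friedrich, M. Kružík. On the passage from nonlinear to linearized viscoelasticity. *SIAM J. Math. Anal.* 50 (2018).

[14] V. Girault, M. F. Wheeler, B. Ganis, M. E. Mear. A lubrication fracture model in a poro-elastic medium. *Math. Models Methods Appl. Sci.* 25 (2015).

[15] M. Hörl, K. Kumar, C. Rohde. Fractured poroelastic media in the limit of vanishing aperture. arXiv:2512.04978.

[16] M. Hörl, C. Rohde. Rigorous derivation of discrete fracture models for Darcy flow in the limit of vanishing aperture. arXiv:2308.03474.

[17] J. Kuan, S. Čanić, B. Muha. A regularized interface method for fluid-poroelastic structure interaction problems with nonlinear geometric coupling. arXiv:2508.18065.

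[18] J. Leray. Étude de diverses équations intégrales non linéaires et de quelques problèmes que pose l'hydrodynamique. *J. Math. Pures Appl.* 12 (1933).

[19] F. List, K. Kumar, I. S. Pop, F. A. Radu. Rigorous upscaling of unsaturated flow in fractured porous media. *SIAM J. Math. Anal.* 52 (2020).

[20] F. A. Morales, R. E. Showalter. A Darcy–Brinkman model of fractures in porous media. *J. Math. Anal. Appl.* 452 (2017).

[21] G. Neale, W. Nader. Practical significance of Brinkman's extension of Darcy's law. *Can. J. Chem. Eng.* 52 (1974).

[22] M. Nevland, K. Kumar, I. Berre, J. W. Both, E. Keilegavlen. Numerical analysis of coupled flow, deformation and frictional contact mechanics in a fractured porous medium. arXiv:2611.14341.

[23] A. Z. Palmer, T. J. Healey. Injectivity and self-contact in second-gradient nonlinear elasticity. *Calc. Var. Partial Differential Equations* 56 (2017).

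[24] E. M. Stein. *Singular Integrals and Differentiability Properties of Functions.* Princeton University Press, 1970.

[25] W. J. M. van Oosterhout. Linearization of finite-strain poro-visco-elasticity with degenerate mobility. *NoDEA Nonlinear Differential Equations Appl.* (2025).
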